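# The three-level coupled Maxwell–Bloch equations with an arbitrary line shape: rogue waves, their completeness and the atomic states they reach

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rogue waves of every order are constructed for the three-level coupled Maxwell–Bloch equations with an arbitrary spectral line. For a broadened line the family is proved to be complete: it contains every solution that is rational in the retarded time and tends to a two-frequency plane wave. The response of the atoms is then determined. In the triple-root case, the density matrices reached by waves of order at most $n$ are described exactly through an explicit angle $\varphi$. This yields sharp bounds on all populations, and a state with distinct eigenvalues can be carried to every isospectral state if and only if $n\varphi\ge2\pi$. Finally, for double as well as triple roots, the waves approximate any prescribed continuous profile of states across the line.

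**Keywords:** Coupled Maxwell–Bloch equations; Inhomogeneous broadening; Rogue waves; Darboux transformation; Population transfer

## 1. Introduction

A short pulse can cross a resonant medium without loss if the atoms give back all the energy that they absorb. This is the self-induced transparency of McCall and Hahn [1]. When two fields drive two transitions with a common level, the model is the coupled Maxwell–Bloch (CMB) system

$$E_{jt}=\langle p_j\rangle\quad(j=1,2),\qquad \tilde p_x=\tfrac12\big[-2i\omega\sigma_3+\tilde E,\ \tilde p\big],\tag{1}$$

where $\sigma_3=\mathrm{diag}(1,-1,-1)$ and

$$\tilde E=\begin{pmatrix}0&E_1&E_2\\-E_1^*&0&0\\-E_2^*&0&0\end{pmatrix},\qquad \tilde p=\tilde p^\dagger=\begin{pmatrix}-N&p_1&p_2\\p_1^*&M_{11}&M_{12}\\p_2^*&M_{21}&M_{22}\end{pmatrix}.$$

Here $x$ is the retarded time and $t$ is the distance. The bracket averages the detuning $\omega$ over the line shape, which is a Dirac mass in the sharp-line limit.

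Inverse scattering for (1) with a broadened line was developed on a zero background in [2]. Li, Biondini and Kovačič [3] treated two fields with a common carrier and found multi-solitons and rational limits of solitons.

Rogue waves of higher order are usually produced by the generalized Darboux transformation [4]. In this way Wang, Wang and Liu [5] obtained $n$th-order rogue waves of (1) on backgrounds with two distinct frequencies, from double and triple roots of a characteristic cubic. They also obtained semirational solutions for equal frequencies. Their analysis is confined to the sharp-line limit, leaves open whether other rational solutions exist, and examines the density matrix through examples of orders one and two. For the three-wave and Manakov systems, larger families with two blocks of data are known [6,7].

This paper goes beyond [5] in four ways.

- Theorem 1 gives the rational solutions of all orders, including the two-block ones, for every line shape.
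- Theorem 2 shows that a broadened medium has no others.
- Theorem 3 gives the exact set of atomic states reached at each order in the triple-root case.
- Theorem 4 shows that on every two-frequency background these waves can impose any continuous profile of states, to any accuracy.

Several tools are classical: the theory of rational inner matrices [8,9], Wilson's description of rational solutions by spaces of quasi-polynomials [10], and Householder synthesis of unitary maps [11]. Approximation of profiles by polynomial loops is the idea behind Shinnar–Le Roux pulse design and ensemble control [12]. There the field is a free control, whereas here it must be a rational solution of (1).

Section 2 sets up the Darboux transformation and Section 3 constructs the solutions. Section 4 proves completeness, Section 5 treats the atoms, and Section 6 concludes.

## 2. Lax pair and Darboux transformation

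Number vector components by $0,1,2$ and put $k=2\omega$. The bracket is integration against a probability measure $\mu(dk)$, and $k$ ranges over a Borel set $K$ carrying $\mu$. The fields are assumed to be $C^1$. The density matrix is measurable in $k$, continuous in $(x,t)$ and $C^1$ in $x$.

For real $a_j,b_j$ put

$$\theta_j=a_jx+b_jt,\quad G=\mathrm{diag}(1,e^{-i\theta_1},e^{-i\theta_2}),\quad q_j=E_je^{-i\theta_j},\quad \rho=G^{-1}\tilde pG .$$

Then (1) becomes

$$q_{jt}+ib_jq_j=\langle\rho_{0j}\rangle,\qquad \rho_x=[U(k),\rho].\tag{2}$$

For nonreal $\lambda$, these equations make $\Psi_x=U\Psi$, $\Psi_t=V\Psi$ compatible, where $\hat b=\mathrm{diag}(0,b_1,b_2)$ and

$$U(\lambda)=\begin{pmatrix}-i\lambda&q_1/2&q_2/2\\-q_1^*/2&ia_1&0\\-q_2^*/2&0&ia_2\end{pmatrix},\qquad V(\lambda)=i\hat b-\frac i2\int\frac{\rho(k)\,\mu(dk)}{\lambda-k}.\tag{3}$$

A *plane wave* is a solution with $q_j=c_j\ge0$ and $\rho=R(k)$, where $R$ is bounded and independent of $x,t$. On it write $U=iB(\lambda)$ and $V=iC(\lambda)$. Then $[B(k),R(k)]=0$, $[B,C]=0$ and $\langle R_{0j}\rangle=ib_jc_j$. A fundamental solution is $\Psi_0=e^{i(xB+tC)}$.

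Call a rational $3\times3$ matrix $T(\lambda)$ *inner* if it is holomorphic in the upper half-plane $\mathbb C_+$, unitary on $\mathbb R$, and equal to $I$ at infinity. If $\det T$ has the zeros $\lambda_1,\dots,\lambda_n$ in $\mathbb C_+$, then [8]

$$T=\prod_{l=1}^n\big(I-P_l+\beta_{\lambda_l}P_l\big),\qquad \beta_{\lambda_l}(\lambda)=\frac{\lambda-\lambda_l}{\lambda-\lambda_l^*},\tag{4}$$

with orthogonal projectors $P_l$ of rank one. Every such product is inner.

Let $[h]$ denote the sum of the principal parts of $h$ in $\mathbb C_+$. The *null space* of $T$ consists of the vectors $h=[h]$ for which $Th$ is holomorphic in $\mathbb C_+$. It is finite-dimensional and invariant under $h\mapsto[\lambda h]$. It determines $T$, since the quotient of two inner matrices with the same null space has no poles.

Conversely, a basis of any $n$-dimensional invariant space $\mathcal N$ can be written as the columns of $Y(\lambda-S)^{-1}$, where $S$ is the matrix of $h\mapsto[\lambda h]$. The matrix $\Gamma=\int_0^\infty e^{-isS^\dagger}Y^\dagger Ye^{isS}ds$ is positive definite and is the unique solution of the first equation below. Define $T$ by the second:

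$$\Gamma S-S^\dagger\Gamma=iY^\dagger Y,\qquad T=I-iY\Gamma^{-1}(\lambda-S^\dagger)^{-1}Y^\dagger.\tag{5}$$

The first equation gives

$$TY(\lambda-S)^{-1}=Y\Gamma^{-1}(\lambda-S^\dagger)^{-1}\Gamma,\qquad T^{-1}=T(\lambda^*)^\dagger,\qquad \det T=\frac{\det(\lambda-S)}{\det(\lambda-S^\dagger)}.$$

Hence $T$ is the inner matrix with null space $\mathcal N$ (cf. [9]).

**Proposition 1.** *Let $T(x,t,\lambda)$ be the inner matrix with null space $[\Psi_0(x,t)\mathcal N]$. Then*

$$q_j=c_j+2(Y\Gamma^{-1}Y^\dagger)_{0j},\qquad \rho=T(k)R(k)T(k)^\dagger\tag{6}$$

*is a smooth solution of (2), and $T\Psi_0$ solves its Lax pair.*

*Proof.* The evolution leaves $S$ unchanged and makes $Y$ real-analytic in $(x,t)$. The matrix $Z=T\Psi_0T(0,0,\lambda)^{-1}$ is holomorphic in $\mathbb C_+$ and has determinant $\det\Psi_0$. By reflection it is holomorphic and invertible off $\mathbb R$.

Thus $Z_xZ^{-1}=(T_x+iTB)T^{-1}$ is a polynomial in $\lambda$. Expansion at infinity identifies it with $U$ for the $q_j$ in (6). Setting $\lambda=k$ gives the Bloch equation.

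Next, with $V$ built from the $\rho$ in (6),

$$Z_tZ^{-1}-V=T_tT^{-1}+i(T\hat bT^{-1}-\hat b)-\frac i2\int\frac{T(\lambda)R(k)T(\lambda)^{-1}-\rho(k)}{\lambda-k}\,\mu(dk).$$

The right side is rational in $\lambda$, has no real poles, and vanishes at infinity. The left side has no nonreal poles. So both sides vanish. The terms of order $1/\lambda$ in $T_t+iTC=VT$, as $\lambda\to i\infty$, give the first equation of (2). ∎

## 3. Rogue wave solutions

From now on $c_1,c_2>0$ and $a_1\ne a_2$, unless stated otherwise.

### 3.1 Double and triple roots

Put

$$\Lambda(\zeta)=-\zeta+\sum_{j=1}^2\frac{c_j^2}{4(\zeta-a_j)},\qquad v(\zeta)=\Big(1,\ \frac{ic_1}{2(\zeta-a_1)},\ \frac{ic_2}{2(\zeta-a_2)}\Big)^T.$$

Then $\det(\zeta-B(\lambda))=(\lambda-\Lambda(\zeta))(\zeta-a_1)(\zeta-a_2)$. The $\zeta$-eigenspace of $B(\Lambda(\zeta))$ is spanned by $v(\zeta)$, and

$$\Lambda(\zeta)-\Lambda(\eta)^*=-(\zeta-\eta^*)\,v(\eta)^\dagger v(\zeta).\tag{7}$$

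So $\Lambda$ is a three-sheeted branched covering of $\mathbb C_+$ by the lower half-plane $\mathbb C_-$.

For real $k$ the equation $\Lambda(\zeta)=k$ has three distinct real roots $\zeta_l$. Therefore $R(k)=\sum_l r_l(k)\,v(\zeta_l)v(\zeta_l)^\dagger/|v(\zeta_l)|^2$. By (7), $C(\Lambda(\zeta))v(\zeta)=\Omega(\zeta)v(\zeta)$ with

$$\Omega(\zeta)=\frac12\int\sum_{l=1}^3\frac{r_l(k)}{|v(\zeta_l)|^2(\zeta-\zeta_l)}\,\mu(dk).\tag{8}$$

Any bounded measurable real functions $r_l$ give a plane wave, with $b_j=\Omega(a_j)$.

The equation $\Lambda'=0$ is a real quartic without real roots. It has two roots in $\mathbb C_-$, which are called *critical points*. Asking when the quartic is a perfect square gives two cases.

*Case 1 (double roots).* The critical points are distinct, and so are their images under $\Lambda$.

*Case 2 (triple root).* The critical points coincide. This happens exactly when $c_1=c_2=2|a_1-a_2|$, and the critical value is then $\lambda_*=-\frac12(a_1+a_2)+\frac{3\sqrt3}{4}ic_1$.

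### 3.2 Spaces of quasi-polynomials

Let $\mathcal Q$ be the space of finite sums $\sum e^{i\zeta y}p_\zeta(y)$ with polynomials $p_\zeta$ and *exponents* $\zeta\in\mathbb C_-$. Write $\partial=-i\,d/dy$. A function $\alpha$ holomorphic in $\mathbb C_-$ acts on $\mathcal Q$ by $\alpha(\partial)e^{i\zeta y}=\alpha(\zeta)e^{i\zeta y}$ and the $\zeta$-derivatives of this rule.

To $f\in\mathcal Q$ attach the principal part $h_f=\big(v(\partial)(\lambda-\Lambda(\partial))^{-1}f\big)(0)$. If $A(\lambda)$ is holomorphic in $\mathbb C_+$ and $A(\Lambda(\zeta))v(\zeta)=\alpha(\zeta)v(\zeta)$, then

$$[Ah_f]=h_{\alpha(\partial)f}.\tag{9}$$

This is clear for exponentials and follows in general by differentiation.

In particular, $f(y)$ is the sum of the residues of the zeroth component of $e^{iyB}h_f$, so $f\mapsto h_f$ is injective. It is onto, because the kernel of $(\lambda-\lambda_0)^m$ has dimension $3m$ on both sides.

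Inner matrices $T_{\mathcal P}$ thus correspond bijectively to finite-dimensional $\Lambda(\partial)$-invariant spaces $\mathcal P\subset\mathcal Q$. The evolution in Proposition 1 sends $f(y)$ to $f(x+y,t)$, where $f(\cdot,t)=e^{it\Omega(\partial)}f$. If the row $f$ is a basis of $\mathcal P$, then (5) and (7) give

$$Y=(v(\partial)f)(x,t),\qquad \Gamma=\int_{-\infty}^xf(y,t)^\dagger f(y,t)\,dy.\tag{10}$$

For $\eta\in\mathbb C_-$ let $\chi_\eta(\zeta)=(\zeta-\eta)/(\zeta-\eta^*)$. For a finite product $\chi$ of such factors, $\chi(B(\lambda))$ is holomorphic in $\mathbb C_+$ and unitary on $\mathbb R$. Its value at infinity is $D_\chi=\mathrm{diag}(1,\chi(a_1),\chi(a_2))$. Comparison of null spaces by (9) gives

$$T_{\chi(\partial)^{-1}\mathcal P}=D_\chi^{-1}\,T_{\mathcal P}\,\chi(B),\tag{11}$$

where $\chi(\partial)^{-1}\mathcal P$ is the full preimage.

Call $\mathcal P$ *graded* if it is the sum of its subspaces $\mathcal P_\zeta$ with a single exponent. In that case put $\chi=\prod_\zeta\chi_\zeta^{\dim\mathcal P_\zeta}$ and $\hat T=D_\chi T_{\mathcal P}\chi(B)^{-1}$. A constant change of phases in (6) gives the solution

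$$E_j=\frac{c_j+2(Y\Gamma^{-1}Y^\dagger)_{0j}}{\chi(a_j)}\,e^{i\theta_j},\qquad \tilde p=G\,\hat T(k)R(k)\hat T(k)^\dagger G^{-1}.\tag{12}$$

By (11), $\hat T$ does not change when $\mathcal P$ is replaced by $\chi_\eta(\partial)^{-1}\mathcal P$. If $\mathcal P$ contains $e^{i\eta y}$, it is such a preimage of a smaller space. We may therefore take $\mathcal P$ to be *reduced*, meaning graded and containing no pure exponential. Its dimension is then the *order* of the solution.

The reduced spaces are easy to list. At a noncritical $\zeta$, invariance under $\Lambda(\partial)$ implies invariance under $\partial$, so $\mathcal P_\zeta=0$.

At a critical point $\zeta_*$ choose a local coordinate $\epsilon$ with $\Lambda=\lambda_*+\epsilon^m$, where $m=2$ or $3$, and expand $e^{i\zeta(\epsilon)y}=\sum_d s_d(y)\epsilon^d$. Each $s_d$ is $e^{i\zeta_*y}$ times a Schur polynomial of degree $d$ in $y$. The operator $\Lambda(\partial)-\lambda_*$ maps $s_d$ to $s_{d-m}$, with $s_d=0$ for $d<0$.

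The degrees that occur in $\mathcal P_{\zeta_*}$ are thus closed under subtraction of $m$, and they omit $0$. Hence $\mathcal P_{\zeta_*}$ is spanned by chains

$$\sum_{d=0}^{L}\gamma_d\,s_{d-ml},\qquad 0\le l\le\lfloor L/m\rfloor,\tag{13}$$

with $\gamma_L=1$ and arbitrary complex $\gamma_0,\dots,\gamma_{L-1}$. In Case 1 there is at most one chain at each critical point, with $L$ odd. In Case 2 there is at most one chain with $L\equiv1$ and at most one with $L\equiv2\pmod3$.

A single chain and a Dirac mass $\mu$ give the solutions of [5] with spectral parameter in $\mathbb C_+$, up to constant phases.

### 3.3 The $n$th-order rogue wave solution

**Theorem 1.** *For any line shape and any reduced space $\mathcal P$, formulas (10) and (12) define a smooth solution of (1) with the following properties.*

1. *The functions $q_j$ and $\rho$ are rational in $(x,t)$. For each $t$ they tend to $c_j$ and $R$ as $x\to\pm\infty$.*
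2. *If $\operatorname{Im}\Omega'(\zeta)\neq0$ at each exponent of $\mathcal P$, then $q_j-c_j$ and $\rho-R$ are $O\big((|x|+|t|)^{-1}\big)$ on the whole plane, uniformly in $k$.*
3. *Different reduced spaces give different fields.*

*Proof.* The argument for parts 1 and 2 applies to every graded space. Up to a scalar factor, the evolution acts on the polynomials of $\mathcal P_\zeta$ by

$$\exp\Big(z\frac d{dy}+t\sum_{l\ge2}\kappa_l\frac{d^l}{dy^l}\Big),\qquad z=x+\Omega'(\zeta)t,$$

with constants $\kappa_l$. The evolved space has a basis that is polynomial in $(x,t)$, which proves rationality.

In both limits under consideration, $|z|\to\infty$ and $|x|+|t|=O(|z|)$. Choose monic basis polynomials of degrees $d_1<\dots<d_r$. Evolve the $a$th one, replace $y$ by $zy$, and divide by $z^{d_a}$. The result is $(y+1)^{d_a}+O(1/|z|)$.

The determinant of $\binom{d_a}{l}$, $0\le l<r$, is a nonzero multiple of a Vandermonde determinant. After undoing the scaling, the evolved space therefore has a basis $y^l+O(1/|z|)$, $0\le l<r$.

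So the evolved $\mathcal P$ is within $O((|x|+|t|)^{-1})$ of $\ker\chi(\partial)$. Formula (5) depends smoothly on the subspace, uniformly for real $\lambda$. By (11), the inner matrix of $\ker\chi(\partial)$ is $D_\chi^{-1}\chi(B)$, and its field is $c_j\chi(a_j)$. Hence $\hat T\to I$ and $q_j\to c_j$ at the stated rate.

For part 3, fix $t$ and $\lambda$, and note that $\hat T$ solves

$$F_x=UF-iFB,\qquad F\to I\quad(x\to\pm\infty).\tag{14}$$

This problem has at most one solution. Indeed, two solutions satisfy $F_1^{-1}F_2=e^{ixB}Ae^{-ixB}$ with constant $A$, and an exponential polynomial that tends to zero in both directions vanishes.

If $\mathcal P$ and $\mathcal P'$ give the same field, they therefore give the same $\hat T$. By (11), $\chi'(\partial)^{-1}\mathcal P=\chi(\partial)^{-1}\mathcal P'$. Since both spaces are reduced, the largest $\partial$-invariant subspaces of the two sides are $\ker\chi'(\partial)$ and $\ker\chi(\partial)$. Thus $\chi=\chi'$ and $\mathcal P=\mathcal P'$. ∎

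By (8), the condition in part 2 fails at a given critical point only on a hyperplane of population functions $r_l$. The solutions are thus generically rogue waves.

The condition cannot be dropped. The solution generated by $(y+\gamma)e^{i\zeta_*y}$ depends only on $x+\Omega'(\zeta_*)t$, and it is a travelling wave when $\Omega'(\zeta_*)$ is real. Such a transition was exhibited in [5] for one set of parameters.

## 4. Completeness for a broadened line

**Theorem 2.** *Suppose that $R(k)$ is not a multiple of $I$ for uncountably many $k\in K$. Let $(q,\rho)$ solve (2) on $\mathbb R^2$. Suppose that, for every $t$ and $k$, the functions $q_j$ and $\rho$ are rational in $x$ and tend to $c_j$ and $R(k)$ as $x\to\infty$. Then the solution is (12) for exactly one reduced space.*

No assumption is made on the behaviour for large $t$. When $\mu$ has a density, the first hypothesis holds unless $R$ is scalar almost everywhere. Some hypothesis of this kind is needed, since for scalar $R$ any $t$-independent $q$ gives a solution.

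*Proof.* In Steps 1–3, $t$ is fixed. We continue $q_j$ and $q_j^*$ rationally to complex $x$, with a common denominator $d(x)$. "Generic" means outside a finite set.

*Step 1: a polynomial Lax matrix.* For uncountably many $k$, the traceless part of $\rho$ is a nonzero rational solution of $L_x=[U(k),L]$. It is bounded at infinity, and its poles are zeros of $d$. So one finite-dimensional space

$$\{A(x)/d(x)^m:\ \operatorname{tr}A=0,\ \deg A\le m\deg d\}$$

contains a nonzero solution for infinitely many $k$. On this space the map $L\mapsto L_x-[U(\lambda),L]$ is affine in $\lambda$, so it has a kernel over $\mathbb C(\lambda)$. We obtain a traceless solution $L(x,\lambda)\ne0$ that is polynomial in $\lambda$.

For real $x$ and $\lambda$ the matrix $U$ is anti-Hermitian, so the norm of $L$ does not depend on $x$. Hence $L_\infty=L(\infty,\lambda)\not\equiv0$.

Since $L_\infty$ commutes with $B$, we have $L_\infty(\Lambda(\zeta))v(\zeta)=\nu(\zeta)v(\zeta)$ with $\nu$ rational. As $L_\infty$ is not scalar, $\nu\notin\mathbb C(\Lambda)$. The degree $[\mathbb C(\zeta):\mathbb C(\Lambda)]=3$ is prime, so $\nu$ takes three distinct values on a generic fibre of $\Lambda$.

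*Step 2: rational eigenfunctions.* The spectrum of $L$ does not depend on $x$. The simple eigenvalue $\nu(\zeta)$ therefore has an eigenvector $u=(1,u_1,u_2)^T$ that is rational in $(x,\zeta)$ and tends to $v(\zeta)$ as $x\to\infty$. The equation $\Psi_x=U(\Lambda(\zeta))\Psi$ preserves this eigenline. It thus has a solution $\psi u$, and $h=\psi_x/\psi$ satisfies

$$h=-i\Lambda+\tfrac12(q_1u_1+q_2u_2),\qquad hu_j=ia_ju_j-u_{jx}-\tfrac12q_j^*.\tag{15}$$

In particular, $h$ is rational and tends to $i\zeta$ as $x\to\infty$.

Let $p(x,\zeta)$ be an irreducible factor of the denominator of $h$ that involves both variables. For generic $\zeta$, the zeros of $p$ are regular points of the linear equation, where $\psi$ is holomorphic. So $h$ has simple poles there, with positive integer residue. The residue is an algebraic function on the curve $p=0$, hence a constant $m_p$.

Let $P$ be $\prod p^{m_p}$ divided by its leading coefficient in $\zeta$. As a function of $\zeta$, the difference $h-P_x/P$ has poles only at points $\zeta_0\in\mathbb C\cup\{\infty\}$ independent of $x$. These are poles of $h$.

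Differentiation in $x$ does not lower the order at $\zeta_0$. So the second equation in (15) forces both $u_j$ to vanish at $\zeta_0$. The first equation then shows that $h+i\Lambda$ vanishes there.

Consequently $h-P_x/P$ is a function of $x$ alone plus the principal parts of $-i\Lambda$ at some of the points $\infty,a_1,a_2$. Letting $x\to\infty$ shows that only the principal part $i\zeta$ occurs. At $\zeta=\infty$, the functions $h+i\Lambda$, $i\zeta+i\Lambda$ and $P_x/P$ all vanish. Hence

$$h=i\zeta+P_x/P.$$

Thus $e^{i\zeta x}Pu$ is a solution. For real $\zeta$ its norm is constant on the real $x$-axis, so $P$ has a finite limit $P_\infty(\zeta)\not\equiv0$ as $x\to\infty$.

*Step 3: a rational dressing matrix.* Define $F(x,\lambda)$ by $F(x,\Lambda(\zeta))v(\zeta)=Pu/P_\infty$ on the three sheets. By symmetry in the sheets, $F$ is rational in $(x,\lambda)$. It solves (14), so its denominator has the form $d(x)^m\delta(\lambda)$.

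For real $x$ and $\lambda$, the matrix $e^{-ixB}F^\dagger Fe^{ixB}$ is constant in $x$ and tends to $I$. So $F$ is unitary there. In particular it is regular for real $\lambda$ and at $\lambda=\infty$.

Expanding (14) at $\lambda=\infty$ shows that $F_0=F(x,\infty)$ is block diagonal and that $F_{0x}=i[\mathrm{diag}(0,a_1,a_2),F_0]$. Because the denominator is a product, the limits $x\to\infty$ and $\lambda\to\infty$ commute. Hence $F_0\to I$, and so $F_0=I$.

Finally, $\rho=F(k)R(k)F(k)^\dagger$. Both sides solve the Bloch equation, which conserves the norm of their difference, and they have the same limit.

*Step 4: dependence on $t$.* For $\lambda\in\mathbb C_+$ let $Z(x,t,\lambda)$ solve the Lax pair with $Z(0,0,\lambda)=I$. It is holomorphic and invertible in $\mathbb C_+$.

For generic $\lambda$ put $M=ZF(0,0,\lambda)\Psi_0^{-1}$. Then $M=F$ at $t=0$, and $M_t=VM-iMC$. Since $\|\rho\|=\|R\|$, dominated convergence gives $V\to iC$ boundedly as $x\to\pm\infty$. Gronwall's inequality now gives $M\to I$ for each $t$. By uniqueness for (14), $M=F$ for all $t$.

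Choose a scalar Blaschke product $\beta$ such that $\beta F(0,0,\cdot)$ is inner, say equal to $T_{\mathcal P}$. Then $\beta F=ZT_{\mathcal P}\Psi_0^{-1}$ is inner for all $(x,t)$, and its null space evolves as in Proposition 1. So $(q,\rho)$ is given by (6).

*Step 5: $\mathcal P$ is graded.* At $t=0$, the null space of $\beta F$ is spanned by the principal parts of the columns of $\lambda^m(\beta F)^{-1}$, $m\ge0$. So the translate of $\mathcal P$ by $x$ is spanned by sums $\sum_\zeta e^{i\zeta y}p_\zeta(x,y)$ with coefficients rational in $x$. Translating back gives

$$\sum_\zeta e^{-i\zeta x}\,e^{i\zeta y}p_\zeta(x,y-x)\in\mathcal P\qquad\text{for all real }x.$$

The functions $e^{-i\zeta x}$ are linearly independent over $\mathbb C(x)$, so each term lies in $\mathcal P$. Setting $x=0$ shows that $\mathcal P$ is graded.

By the proof of Theorem 1, the field (6) tends to $c_j\chi(a_j)$. Therefore $\chi(a_j)=1$, and (6) coincides with (12). It remains to replace $\mathcal P$ by a reduced space, which is unique by Theorem 1. ∎

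## 5. Atomic states reached by rogue waves

### 5.1 The exact range at each order

At a real point $k$, a factor of (4) with zero $\lambda_*$ equals $e^{is\varphi P}$, where

$$\varphi=2\arctan\frac{\operatorname{Im}\lambda_*}{|k-\operatorname{Re}\lambda_*|}\in(0,\pi].\tag{16}$$

The sign is $s=1$ if $k\le\operatorname{Re}\lambda_*$, and $s=-1$ otherwise.

Let $\mathcal C_\alpha$ be the set of matrices $e^{i\alpha P}$ with $P$ an orthogonal projector of rank one. The distance between the lines through unit vectors $u,u'$ is $\arccos|u^\dagger u'|$.

**Lemma 1.**

(a) *For $0\le\alpha\le\pi$, the images of a line under $\mathcal C_\alpha$ are exactly the lines within distance $\alpha/2$ of it.*

(b) *If $\alpha_1,\dots,\alpha_n\in[0,2\pi]$ have mean $\varphi$, then $\mathcal C_{\alpha_1}\cdots\mathcal C_{\alpha_n}\subset\mathcal C_\varphi^n$.*

(c) *Every element of $\mathcal C_\varphi^n$ equals $e^{iH}$ for some $H\ge0$ with $\operatorname{tr}H=n\varphi$ and $\operatorname{rank}H\le n$.*

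*Proof.* (a) With $p=u^\dagger Pu\in[0,1]$ we have $|u^\dagger e^{i\alpha P}u|^2=1-4p(1-p)\sin^2(\alpha/2)$. The stabilizer of a line acts transitively on the lines at a given distance from it.

(b) A product $e^{i\alpha P}e^{i\alpha'P'}$ is the identity on the orthogonal complement of a plane. On that plane it is $e^{i(\alpha+\alpha')/2}$ times an element of $SU(2)$ with half-trace

$$\cos\tfrac{\alpha-\alpha'}2-2\operatorname{tr}(PP')\sin\tfrac\alpha2\sin\tfrac{\alpha'}2 .$$

These values fill the interval $[\cos\frac{\alpha+\alpha'}2,\cos\frac{\alpha-\alpha'}2]$, and they determine the conjugacy class. So $\mathcal C_\alpha\mathcal C_{\alpha'}$ grows when the two angles move closer with their sum fixed.

The sets $\mathcal C_\alpha$ commute, being invariant under conjugation. If $\alpha_i>\varphi>\alpha_j$, replace this pair by $\varphi$ and $\alpha_i+\alpha_j-\varphi$. After finitely many steps all the angles equal $\varphi$.

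(c) The path $A(\tau)=\prod_le^{i\tau\varphi P_l}$ is analytic and unitary. It therefore has analytic eigenvalues $e^{ih_l(\tau)}$, with $h_l(0)=0$, and analytic orthonormal eigenvectors [13, Ch. II].

The matrix $-iA'A^{-1}$ is nonnegative with trace $n\varphi$. Hence $h_l'\ge0$ and $\sum_lh_l(1)=n\varphi$. Each $A(\tau)$ fixes the common kernel of the $P_l$, so at most $n$ of the $h_l$ are not identically zero. Take $H$ with the eigenvectors of $A(1)$ and the eigenvalues $h_l(1)$. ∎

**Theorem 3.** *Assume Case 2, with any line shape. Fix $x,t,k$ and $n\ge1$, and write $R=R(k)$ and $D_n=D_{\chi_{\zeta_*}}^n$. Let $\mathcal S_n$ be the set of values of $\rho(x,t;k)$ over all solutions in Theorem 1 of order at most $n$.*

1. *The set is*
$$\mathcal S_n=\big\{D_ne^{isH}Re^{-isH}D_n^\dagger:\ H\ge0,\ \operatorname{tr}H=n\varphi,\ \operatorname{rank}H\le n\big\}.$$
2. *If $n\varphi\ge2\pi$, then $\mathcal S_n$ consists of all Hermitian matrices with the spectrum of $R$. If $R$ has distinct eigenvalues, this condition is also necessary.*
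3. *The values of each population $\rho_{jj}$ on $\mathcal S_n$ are exactly the numbers $u^\dagger Ru$ with $|u|=1$ and $\arccos|u_j|\le n\varphi/2$.*

*Proof.* By (11), the solutions of order at most $n$ are those generated by the $n$-dimensional invariant spaces with exponent $\zeta_*$. The evolution permutes these spaces.

Since $\zeta_*$ is the only preimage of $\lambda_*$, the corresponding inner matrices are all the products (4) with $\lambda_1=\dots=\lambda_n=\lambda_*$. We may take $s=1$, because the other sign follows by complex conjugation. Then

$$\mathcal S_n=\{D_nARA^\dagger D_n^\dagger:\ A\in\mathcal C_\varphi^n\}.$$

Part 3 follows from Lemma 1(a) with $u=A^\dagger e_j$, where $e_j$ is the $j$th unit vector. The triangle inequality gives the bound, and subdivision of a geodesic shows that every such $u$ is attained up to a phase.

Suppose $n\varphi\ge2\pi$, so that $n\ge2$. Take any target matrix with the spectrum of $R$. By Lemma 1(a), some $A_1\in\mathcal C_\pi$ sends the first eigenline of $R$ to the first eigenline of the target. Some $A_2\in\mathcal C_\pi$, acting in the orthogonal complement of that line, then aligns the second eigenline. So $A_2A_1$ conjugates $R$ to the target.

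If $n=2$, then $\varphi=\pi$ and we are done. If $n>2$, multiply on the right by $n-2$ factors $e^{i\alpha P}$, where $P$ projects onto an eigenvector of $R$ and $\alpha=(n\varphi-2\pi)/(n-2)\in[0,\pi]$. These factors commute with $R$, and the product lies in $\mathcal C_\varphi^n$ by Lemma 1(b). This proves sufficiency in part 2.

In part 1, the inclusion $\subset$ is Lemma 1(c). The reverse inclusion has just been shown for $n\varphi\ge2\pi$. If $n\varphi<2\pi$, the spectral decomposition writes $e^{iH}$ as a product of $n$ factors with angles in $[0,2\pi)$ and mean $\varphi$, so Lemma 1(b) applies.

For necessity in part 2, choose $e^{iH}$ as in part 1 that permutes the three eigenlines of $R$ cyclically. Its characteristic polynomial is $z^3-\mathrm{const}$. The eigenvalues of $H$ are thus nonnegative and differ pairwise by nonzero multiples of $2\pi/3$. Hence $n\varphi=\operatorname{tr}H\ge0+2\pi/3+4\pi/3=2\pi$. ∎

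For instance, let $R$ be a pure state with $R_{jj}=\sin^2\vartheta$, $0\le\vartheta\le\pi/2$. The largest population of level $j$ over all waves of order at most $n$ is exactly

$$\sin^2\min\big(\vartheta+n\varphi/2,\ \pi/2\big).$$

In the triple-root example of [5], $c_1=c_2=1$, $a_1=-a_2=1/4$ and $\omega=1$. Then $\cos\varphi=37/91$, so $\pi/3<\varphi<2\pi/5$. That background has $M_{11}=M_{22}$ and $|p_1|\ne|p_2|$. Hence no matrix $R-rI$ has rank one, and the eigenvalues of $R$ are distinct. Order three therefore lets each population take every value allowed by the spectrum. Order six is the least that reaches every isospectral state.

Two extensions follow from the same proof, and both allow $a_1=a_2$.

- Every solution (6) obeys the bound in part 3, with $n\varphi$ replaced by the sum of the angles (16) of its zeros. This covers the double-root rogue waves and the semirational solutions of [5].
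- On any background, Theorem 3 holds with $D_n=I$ for the family of all solutions (6) with $\det T=\beta_{\lambda_*}^n$, for any $\lambda_*\in\mathbb C_+$.

### 5.2 Prescribed profiles across the line

In Case 1 only some of the products (4) give rational solutions. The next result shows that this restriction disappears in the limit of large order.

**Theorem 4.** *Let $\zeta_*$ be any critical point, in Case 1 or Case 2. Let $W$ be a continuous map from a compact interval $J$ to $U(3)$, and let $\varepsilon>0$. There is a solution in Theorem 1, with $\zeta_*$ as its only exponent, such that*

$$\|\rho(0,0;k)-W(k)R(k)W(k)^\dagger\|<\varepsilon\qquad\text{for all }k\in J\cap K.$$

*Proof.* Call a rational matrix $F$ a *loop* if it is unitary on $\mathbb R$, with $\det F=1$ and $F(\infty)=I$. Its *lattice* at a point of $\mathbb C_+$ is $F^{-1}\mathcal O^3$, where $\mathcal O$ is the ring of holomorphic germs at that point. The lattice is *trivial* if it equals $\mathcal O^3$.

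Near $\lambda_*=\Lambda(\zeta_*)$, let $\mathcal W(\lambda)$ be the spectral subspace of $B(\lambda)$ for the eigenvalues close to $\zeta_*$. In Case 1 let $v_3(\lambda)$ be the remaining eigenvector. A lattice at $\lambda_*$ is *split* if it equals $\mathcal L\oplus\mathcal Ov_3$, where the germs in $\mathcal L$ take values in $\mathcal W$. In Case 2 every lattice counts as split.

*Step 1: loops that come from rational solutions.* Suppose that the lattices of $F$ are trivial except for a split one at $\lambda_*$. We claim that $F=\hat T(0,0,\cdot)$ for a space with exponent $\zeta_*$ only.

The matrix $\chi_{\zeta_*}(B)$ is nilpotent on $\mathcal W(\lambda_*)$. So $T=D_\chi^{-1}F\chi(B)$ is inner for $\chi=\chi_{\zeta_*}^n$ with $n$ large, and $\det T=\beta_{\lambda_*}^n$.

By splitting, the null space of $T$ consists of principal parts of $\mathcal W$-valued germs. These are annihilated by a power of $\chi_{\zeta_*}(B)$. By (9), $T=T_{\mathcal P}$ for a space $\mathcal P$ of dimension $n$ with exponent $\zeta_*$ only. Then $\hat T=F$, as claimed.

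*Step 2: approximation by loops.* Divide $W$ by a continuous cube root of its determinant. Extend it to a continuous map $\mathbb R\cup\{\infty\}\to SU(3)$ with $W(\infty)=I$.

Laurent polynomial loops are dense in the loop group of $SU(3)$ [14, Prop. 3.5.3]. So for any $\lambda_0\in\mathbb C_+$, the map $W$ is a uniform limit of loops with poles only at $\lambda_0$ and $\lambda_0^*$. In Case 2, take $\lambda_0=\lambda_*$ and apply Step 1. It remains to treat Case 1.

*Step 3: two continuations of $\mathcal W$.* Let $\lambda'$ be the other critical value. Take $\lambda_0$ just beyond $\lambda'$ on the ray from $\lambda_*$ through $\lambda'$. Join $\lambda_*$ to $\lambda_0$ by two arcs that pass on opposite sides of $\lambda'$. Thicken them to smooth Jordan domains $\mathcal D_\pm$ with closures in $\mathbb C_+\setminus\{\lambda'\}$.

Both $\mathcal W$ and $v_3$ continue holomorphically to each closed domain. The two continuations differ at $\lambda_0$. Otherwise one sheet of $\Lambda$ would be fixed by the monodromy around both critical values, although the covering is connected. Near $\lambda_0$, the continuations of $\mathcal W$ are thus two different coordinate planes for the eigenbasis of $B$.

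Choose a holomorphic frame of $\mathcal W$ on each closed domain. Let $X$ range over the two off-diagonal matrix units in each frame, extended by $Xv_3=0$. Each of these four matrices is holomorphic on its domain and satisfies $X^2=0$.

Over the field of meromorphic germs $a$ at $\lambda_0$, the matrices $I+aX$ generate the groups $SL_2$ of both planes. Hence they generate $SL_3$.

Say that a loop has *length at most $\ell$* if the following hold:

- its lattice at $\lambda_*$ is split;
- its lattice at $\lambda_0$ is obtained from $\mathcal O^3$ by $\ell$ such matrices;
- its other lattices are trivial.

The loops of Step 2 have finite length, and Step 1 applies to loops of length zero. It suffices to approximate a loop $F$ of length at most $\ell$, uniformly on $\mathbb R$, by loops of length at most $\ell-1$.

*Step 4: lowering the length.* Write the lattice of $F$ at $\lambda_0$ as $(I+aX)\mathcal L'$, where $\mathcal L'$ needs $\ell-1$ factors. Let $\mathcal D$ be the domain of $X$.

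There is an $m$ such that $(I+\tilde aX)\mathcal L'=\mathcal L'$ whenever $\tilde a$ vanishes to order $m$ at $\lambda_0$. In particular, we may assume that $a$ is a Laurent polynomial in $\lambda-\lambda_0$.

By Runge's theorem there is a rational $a'$, with poles only at $\lambda_*$ and $\infty$, that is divisible by $(\lambda-\lambda_0)^m$ and arbitrarily close to $a$ on $\partial\mathcal D$. The matrix

$$\Xi=F\big(I+(a'-a)X\big)F^{-1}$$

is then analytic near $\partial\mathcal D$, has determinant one, and is arbitrarily close to $I$ on $\partial\mathcal D$.

Write $A^\sharp(\lambda)=(A(\lambda^*)^\dagger)^{-1}$. Consider the Riemann–Hilbert problem with $M(\infty)=I$ and

$$M_{\rm in}=M_{\rm out}\,\Xi\ \text{ on }\partial\mathcal D,\qquad M_{\rm in}=M_{\rm out}\,\Xi^\sharp\ \text{ on }\partial\mathcal D^*.$$

Its jumps are small, so a Neumann series gives a unique solution, uniformly close to $I$ on $\mathbb R$. Liouville's theorem gives $\det M=1$, and uniqueness gives $M^\sharp=M$.

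Define $F'=MF$ outside the two domains and $F'=MF(I-(a'-a)X)$ in $\mathcal D$. Define $F'$ in $\mathcal D^*$ by $F'^\sharp=F'$. The pieces agree on the contours. So $F'$ is meromorphic on the sphere, and it is a loop close to $F$ on $\mathbb R$.

In $\mathcal D$, the lattices of $F'$ are those of $F$ multiplied by $I+(a'-a)X$. Elsewhere in $\mathbb C_+$ they are unchanged.

At $\lambda_0$ the new lattice is $(I+a'X)\mathcal L'=\mathcal L'$. At $\lambda_*$ it is still split, because $X$ preserves $\mathcal W$ and annihilates $v_3$. All other lattices remain trivial. Thus $F'$ has length at most $\ell-1$, and induction completes the proof. ∎

When $\operatorname{Im}\Omega'(\zeta_*)\ne0$, these solutions are localized by Theorem 1. Every atom then leaves its background state, passes arbitrarily close to its prescribed state, and returns to the background.

## 6. Conclusion

The rogue waves of the three-level CMB equations have been constructed for all orders and all line shapes. For a broadened line, the chains (13) account for every solution that is rational in the retarded time and tends to a two-frequency plane wave.

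In the triple-root case, the product $n\varphi$ determines the attainable populations exactly, and $n\varphi=2\pi$ is the threshold for reaching all isospectral states from a state with distinct eigenvalues. On every two-frequency background, waves of high order approximate any continuous profile of states across the line.

Two questions remain open. Theorem 2 uses atoms at uncountably many detunings, so it does not settle completeness when the Bloch equation is imposed at a single detuning. For double roots, Section 5 gives bounds at each order and approximation at large order, but not the exact range at a fixed order.
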